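\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AJ}{\mathrm{AJ}_p}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title{The full $p$-adic Abel--Jacobi image of Hirzebruch--Zagier cycles and a $p$-adic Gross--Zagier formula with dominant Hilbert weight}
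\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all four coordinates of the $p$-adic Abel--Jacobi image of the Hirzebruch--Zagier cycle attached to a Hilbert cusp form $f$ over a real quadratic field and an elliptic cusp form $g$. The formula holds for all balanced weights and every prime $p$. Nothing is assumed about the splitting of $p$, the levels or the slopes; both forms may be supercuspidal at $p$.

At split primes of good reduction we also prove a $p$-adic Gross--Zagier formula, with explicit Euler factors, for the twisted triple product in which a weight of $f$ is dominant.
\end{abstract}

\section{Introduction}

Blanco-Chac\'on and Sols \cite{BS}, following Darmon and Rotger \cite{DR}, computed a value of the $p$-adic Abel--Jacobi map at the modular curve embedded diagonally in the product of a Hilbert modular surface and a modular curve. The Abel--Jacobi image is a linear form on a space of dimension four. The aim of this article is to compute it on the whole space, at every prime.

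We begin with the notation for the statements. Let $K$ be a real quadratic field and $p$ a prime. Put $C=\mathbb C_p$, fix an isomorphism $C\simeq\mathbb C$, and let $\sigma_1,\sigma_2$ be the embeddings of $K$ in $C$. Let $f$ be a Hilbert cuspidal eigenform over $K$ of weight $(k_1,k_2)$, with $k_1\equiv k_2\pmod 2$, and $g$ an elliptic cuspidal eigenform of even weight $k_0$. Write
\[
k_i=n_i+2\ge2,\qquad t_i=\tfrac12(n_0+n_1+n_2)-n_i .
\]
The weights are \emph{balanced} if all $t_i\ge 0$. The two forms generate an automorphic representation $\Pi=\pi\otimes\sigma$ of $G=\mathrm{Res}_{K/\Q}\GL_2\times\GL_2$.

Let $Y$ be the Hilbert modular surface, $X$ the modular curve, $\iota:X\to Y$ the natural map, and
\[
\Delta=(\iota,\mathrm{id}):X\longrightarrow W=Y\times X .
\]
The weights define a bundle with connection $\cL$ on $W$. The $\Pi$-part of its de Rham cohomology at level $U$ is
\[
H^3_c(W,\cL)[\Pi]=D\otimes\Pi_f^U,\qquad \dim D=8,\quad \dim\Fil^2D=4 .
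\]
For balanced weights, $\Delta$ defines a cycle with coefficients, whose $p$-adic Abel--Jacobi image is a linear form $\AJ$ on $\Fil^2D\otimes\Pi_f^U$.

The formula of \cite{BS} gives $\AJ(\omega_f\otimes\eta_g)$, where $\omega_f$ is the holomorphic class of $f$ and $\eta_g$ the unit root class of $g$. It assumes that $p$ is split and prime to the levels, that $g$ is ordinary, and that $f$ is nonordinary of parallel weight. Blanco-Chac\'on and Fornea \cite{BF} treated nearly ordinary $f$. Huang and Kazi \cite{HK} allowed finite slopes and inert $p$, still prime to the levels. For three elliptic forms, Marannino \cite{Mar} allowed two of them to be supercuspidal when the third is ordinary. In each case the class is holomorphic in two variables, and is a Frobenius eigenvector for an elliptic form of finite slope in the third.

To remove these restrictions we integrate on a larger set. In section 2 we define a closed subset
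\[
Z=Z^{ss}\cup\bigcup_{b\in\PP^1(\Q_p)}Z_b
\]
of the $p$-adic analytic space of $W$. It contains $\Delta(X)$ and is stable under the Hecke correspondences away from $p$. The $Z_b$ are pieces of the ordinary locus, and $Z^{ss}$ is a profinite family of curves in the supersingular locus. A \emph{primitive along $Z$} of a cocycle $\Omega$ in $\Fil^2$ is a cochain $\Xi$ of analytic differentials, defined near $Z$, with $d\Xi=\Omega$. As $\Delta^*\Omega=0$, the cochain $\Delta^*\Xi$ is a $2$-cocycle on the curve $X$, and so it has a trace.

Let $N_b$ be the unipotent radical of the Borel subgroup of $G(\Q_p)$ which fixes $b$. A class is \emph{depleted} if it vanishes in the $N_b$-coinvariants for every $b\in\PP^1(\Q_p)$. A primitive is depleted if the same holds for its restriction to each $Z_b$. This is the analogue of deleting from a $q$-expansion the terms whose index is highly divisible by $p$. If $f$ or $g$ is supercuspidal at a prime above $p$, every class is depleted. We write $e_\Pi$ for the Hecke projection to $\Pi$; see definition \ref{def:prim}.

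\begin{theorem}\label{thm:AJ}
Let the weights be balanced and let $p$ be any prime.

a) If $\Pi_p$ has no nonzero $\GL_2(\Q_p)$-invariant linear form, then $\AJ=0$. Otherwise this form $\ell$ is unique up to a scalar, there is a depleted $v_0\in\Pi_p$ with $\ell(v_0)=1$, and
\[
\AJ(u\otimes v)=\ell(v)\,\AJ(u\otimes v_0)\qquad(u\in\Fil^2D\otimes(\Pi_f^{p})^{U^p},\ v\in\Pi_p).
\]

b) Every depleted class $\Omega\in\Fil^2H^3_c(W,\cL)[\Pi]$ has a depleted primitive $\Xi$ along $Z$.

c) If $\ell$ exists, then for every such $\Omega$ and $\Xi$,
\begin{equation}\label{eq:main}
\AJ(\Omega)=\Tr\Delta^*(e_\Pi\Xi).
\end{equation}
\end{theorem}

No Frobenius occurs on the right of (\ref{eq:main}). The primitive $\Xi$ takes the place of the antiderivative of the depletion of $f$ in \cite{BS}, and $e_\Pi$ takes the place of the projector $e_ge_{ord}$.

For the second theorem, let $p=\fp\fp'$ be split and prime to the levels, with $\fp$ induced by $\sigma_1$. Let $H_\fp$ be the space of classes in the $\pi$-part of the $H^2_c$ of $Y$ which are holomorphic in the second variable. The partial Frobenius $\varphi$ at $\fp$ acts on $H_\fp$. Each $\xi\in H_\fp$ has a canonical lift $\nu$ with support in the $\fp$-ordinary locus. With $t=t_1$ and $g^{[p]}$ the $p$-depletion of $g$, put
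\[
L_p(\xi,g)=\Tr\,\langle\iota^*\nu,\nabla^{-1-t}g^{[p]}\rangle .
\]
If $t<0$, that is if $k_1\ge k_2+k_0$, there is also the classical period
\[
I(\xi,g)=\Tr\,\langle\iota^*\xi,\nabla^{-1-t}g\rangle .
\]
These objects are constructed in section 6. Let $\gamma_1,\gamma_2$ be the Hecke roots of $f$ at $\fp'$ and $\delta_1,\delta_2$ those of $g$ at $p$, normalized as in that section. Define operators on $H_\fp$ by
\[
\cE=\prod_{i,j}\Bigl(1-\frac{p\,\varphi^{-1}}{\gamma_i\delta_j}\Bigr),\qquad
\cE_1=1-\frac{p^2\varphi^{-2}}{\gamma_1\gamma_2\delta_1\delta_2}.
\]

\begin{theorem}\label{thm:GZ}
The operators $\cE$ and $\cE_1$ are invertible. For every $\xi\in H_\fp$, with no condition on slopes:

a) if $k_1\ge k_2+k_0$, then $L_p(\xi,g)=I(\cE\cE_1^{-1}\xi,g)$;

b) if the weights are balanced, then
\begin{equation}\label{eq:GZ}
\AJ(\xi\otimes\omega_g)=(-1)^t\,t!\;L_p(\cE_1\cE^{-1}\xi,g).
\end{equation}
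\end{theorem}

Applied at $\fp$ and at $\fp'$, formula (\ref{eq:GZ}) gives $\AJ$ on a three-dimensional subspace of $\Fil^2D$. This subspace is complementary to the line $\omega_f\otimes\eta_g$ of \cite{BS,BF,HK}. The range of weights in a) is the interpolation range of the $p$-adic $L$-function of Kazi and Loeffler \cite{KL}, to which we return at the end.

Several ideas come from earlier work. The use of a mapping fibre in place of syntomic cohomology follows Sangiovanni Vincentelli and Skinner, as presented in \cite{HKM}. The combination of depleted test vectors with local multiplicity one is modelled on Liu, Zhang and Zhang \cite{LZZ}. Lifts to the $\fp$-ordinary locus appear in \cite{GLZ,LZ}. The family $Z^{ss}$ is a relative form of the supersingular Igusa variety \cite{CS}. The new step in theorem \ref{thm:AJ} is integration along this family. Its constants of integration turn out to be quaternionic automorphic forms, and their contribution vanishes by Prasad's dichotomy.

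We close the introduction with an observation on smooth representations, which is a form of Coleman's argument with $U_pV_p=1$ \cite{Col}. Let $B=TN$ be the upper triangular subgroup of $G(\Q_p)$. A vector vanishes in the $N$-coinvariants if and only if its average over some compact open subgroup of $N$ is zero. In particular such a vector is zero if it is fixed by $N$.

\begin{lemma}\label{lem:adm}
$N$ acts trivially on every admissible smooth representation of $B$.
\end{lemma}

\begin{proof}
Let $N(m)\subset N$ consist of the matrices whose upper entries are divisible by $p^m$. A given vector is fixed by $T_0N(m)$ for some $m$ and some compact open $T_0\subset T$. For $m'<m$, the larger group $T_0N(m')$ is conjugate to $T_0N(m)$ in $B$. Their spaces of invariants have the same finite dimension, so they are equal.
\end{proof}

\section{Hilbert modular forms and differentials}

\subsection{Hilbert modular surfaces and modular curves}

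Fix a sufficiently small tame level $U^p=U_Y^p\times U_X^p$, and let $U_p=U_{Y,p}\times U_{X,p}\subset G(\Z_p)$ vary, always with $U_X\subset U_Y$. The surface $Y$ is the open Shimura variety of $\GL_2$ over $K$. Its points are abelian surfaces $A$ with real multiplication and level structure. It is a free quotient, by a finite group, of a union of fine moduli spaces of polarized surfaces \cite[\S2]{TX}. The curve $X$ classifies elliptic curves $E$ with level structure, and $\iota(E)=E\otimes\mathcal O_K$. All of these are defined over $\Q_p$, and we take cohomology over $C$. When no level is specified we pass to the direct limit over $U_p$.

Write $\cH_0=H^1_{dR}(E)$, and $H^1_{dR}(A)=\cH_1\oplus\cH_2$ according to $\sigma_1,\sigma_2$. Let $\underline\omega_i\subset\cH_i$ be the Hodge lines. Choose $w\in\{0,1\}$ with $w\equiv n_1\pmod 2$, and put
\[
\cL_Y=\bigotimes_{i=1,2}\Sym^{n_i}\cH_i\otimes(\det\cH_i)^{(w-n_i)/2},\qquad
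\cL_X=\Sym^{n_0}\cH_0\otimes(\det\cH_0)^{-w-n_0/2}.
\]
Then $\cL=\cL_Y\boxtimes\cL_X$, with its Gauss--Manin connection, has weight zero. On $X$ we have $\iota^*\cH_1=\iota^*\cH_2=\cH_0$. For balanced weights there is a horizontal filtered map $\CG:\Delta^*\cL\to\mathcal O_X$, given by
\begin{equation}\label{eq:CG}
x^{n_1}\otimes y^{n_2}\otimes z^{n_0}\longmapsto(x\wedge y)^{t_0}(x\wedge z)^{t_2}(y\wedge z)^{t_1}.
\end{equation}
On differentials, $\Delta^*$ will mean restriction followed by $\CG$. We omit the coefficients from the notation for cohomology when they are clear.

Let $\Tr$ be the sum of the trace maps on the $H^2_c$ of the components of $X$, divided by $[\GL_2(\Z_p):U_{X,p}]$. It is compatible with change of level and invariant under $\GL_2(\Q_p)$.

\subsection{Differentials and Hecke operators}

On a smooth toroidal compactification $\overline W=\overline Y\times\overline X$ with boundary $\partial$, the filtered complex
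\[
\cK=\cL\otimes\Omega^\bullet(\log\partial)(-\partial)=\cK_Y\boxtimes\cK_X
\]
computes $H^*_c(W)$. The complex $F=R\Gamma(\overline W,\Fil^2\cK)$ does not depend on the compactification, and $H^3(F)=\Fil^2H^3_c(W)$. Since $X$ is a curve, $\Delta^*$ vanishes on $\Fil^2\cK$.

Let $\T$ be the spherical Hecke algebra of $G$ away from $p$ and the level, and $\lambda:\T\to C$ the character of $\Pi$. It is well known (see \cite{Har,TX}) that $\lambda$ occurs in $H^i_c(W)$ only for $i=3$, where it occurs semisimply, with eigenspace $D\otimes\Pi_f^U$. Here $D=D_Y\otimes D_X$ with $\dim D_X=2$. The BGG complex of $\cK_Y$ is made of four line bundles, of weights
\begin{equation}\label{eq:BGG}
(-n_1,-n_2),\quad(k_1,-n_2),\quad(-n_1,k_2),\quad(k_1,k_2),
\end{equation}
and each of them contributes one dimension to $D_Y$.

From now on the varieties are regarded as Berkovich spaces over $C$. For a locally closed $S\subset W$, let $R\Gamma_c(S)$ be the compactly supported hypercohomology of the restriction to $S$ of the complex of sheaves $\cL\otimes\Omega_W^\bullet$. Its cochains are thus overconvergent: they are defined on unspecified neighbourhoods of $S$. The complex $\cK$ is exact at the points of $\partial$, because the residues of the connection are nilpotent. So for closed $S$ we may compute $R\Gamma_c(S)$ with $\cK$ near the closure of $S$ in $\overline W$. For $S=W$ we recover the algebraic cohomology.

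\subsection{The set $Z$}

Let $\widehat W$ be the inverse limit over $U_p$ of the topological spaces of $W$. For $S\subset\widehat W$ we write $S_U$ for its image at level $U$, and $H^i_c(S)=\varinjlim H^i_c(S_U)$.

The Hodge--Tate filtrations of $A$ and $E$ define a continuous, $G(\Q_p)$-equivariant map $\pi_{HT}:\widehat W\to(\PP^1)^3$, which is invariant under isogenies of degree prime to $p$. The Hodge--Tate filtration of an abelian variety is $\Q_p$-rational exactly when the variety is ordinary \cite[III.3]{Sch}; we count toric reduction as ordinary. Put
\[
Z_b=\pi_{HT}^{-1}(b,b,b)\quad(b\in\PP^1(\Q_p)),\qquad Z^{ord}=\bigcup_bZ_b .
\]
At principal level $p^n$, the set $Z^{ord}_U$ is the disjoint union of the $Z_{b,U}$ for $b\in\PP^1(\Z/p^n)$. Each of these is a union of connected components of the ordinary locus.

Let $x$ be a supersingular point over $\overline{\mathbb F}_p$ of the modular curve of tame level, with elliptic curve $E$. Write $]x[\,\subset X$ for the inverse image of its residue disc, and $X^{ss}$ for the union of the $]x[$. Suppose we are given an abelian surface $A/\overline{\mathbb F}_p$ with real multiplication and tame level structure, and an $\mathcal O_K$-linear isomorphism
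\[
\epsilon:A[p^\infty]\simeq E[p^\infty]\otimes\mathcal O_K .
\]
By the Serre--Tate theorem \cite{Katz}, the universal deformation of $E$ induces a deformation of $A$. It is polarizable, because the $K$-linear quasi-polarizations of $E[p^\infty]\otimes\mathcal O_K$ are $K\otimes\Q_p$-multiples of the one coming from $E$. Level structures at $p$ are transported by $\epsilon$. We obtain a morphism $]x[\,\to Y$ at each principal level, and we call its graph a \emph{leaf}. Let $Z^{ss}$ be the union of all leaves, and $Z=Z^{ord}\cup Z^{ss}$.

To parametrize the leaves, fix a supersingular curve $E_0$. Put $A_0=E_0\otimes\mathcal O_K$, $\mathcal O_\B=\mathrm{End}(E_0)$, $\B=\mathcal O_\B\otimes\Q$, and
\[
G'=(\B\otimes K)^\times\times\B^\times,\qquad \Lambda=(\mathcal O_\B\otimes\mathcal O_K\otimes\Z_p)^\times\times\{1\}\subset G'(\Q_p).
\]
A basis of the prime-to-$p$ Tate module of $E_0$ identifies $G'(\A_f^p)$ with $G(\A_f^p)$. For $y\in G'(\A_f)$, let $(A_y,E_y)$ be the pair $p$-isogenous to $(A_0,E_0)$ for which $y_p$ becomes an isomorphism from the $p$-divisible groups of $(A_0,E_0)$ to those of $(A_y,E_y)$. Give it the tame level structure $y^p$. This defines $x$ and $\epsilon$, hence a morphism $j_y:\,]x[\,\to Y$ and a leaf $L_y$.

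Every leaf arises in this way. Indeed, any $A$ as above is supersingular, hence $K$-linearly isogenous to $A_0$ by the Skolem--Noether theorem. The leaf $L_y$ depends only on the class of $y$ in the quasi-compact space
\[
G'(\Q)\backslash G'(\A_f)/U^p\,\mathcal O_{\B,p}^\times,
\]
where $\mathcal O_{\B,p}^\times$ is embedded diagonally. Replacing $y$ by $y\gamma$ with $\gamma\in\Lambda$ changes only $\epsilon$. For $y$ in the diagonal $\B^\times(\A_f)$ we have $j_y=\iota$.

\begin{lemma}\label{lem:Z}
The second projection $\rho:Z^{ss}_U\to X^{ss}$ is proper, with totally disconnected fibres. The set $Z$ is closed, contains $\Delta(X)$, and is stable under the Galois group of $\Q_p$ and the Hecke correspondences away from $p$.
\end{lemma}

\begin{proof}
Fix a power of the maximal ideal of the deformation ring of $E_y$. By Drinfeld's rigidity lemma \cite[1.1.3]{Katz}, any $\gamma\in\Lambda$ close enough to $1$ lifts, modulo this power, to an automorphism of the deformed $p$-divisible group which is trivial on the $p^n$-torsion. Hence $j_{y\gamma}$ tends to $j_y$, uniformly on compact sets, as $\gamma\to1$.

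All leaves come from finitely many cosets $y\Lambda$. So the inverse image under $\rho$ of a compact set is a continuous image of a compact set. The fibre over $z$ consists of points of $Y$ rational over the completed residue field of $z$, so it is totally disconnected.

In particular $Z^{ss}$ is closed in $Y\times X^{ss}$. It lies in the closed set where the three coordinates of $\pi_{HT}$ agree. The points of that set with $E$ ordinary form $Z^{ord}$. Hence $Z$ is closed. The other assertions follow from the modular description.
\end{proof}

\section{The $p$-adic Abel--Jacobi map}

\subsection{Hyodo--Kato theory}

We use the following results. A quasi-compact smooth dagger variety $V$ over $C$ has finite-dimensional de Rham cohomology \cite{GK}. It has a Hyodo--Kato complex, which is a dg algebra over $\Q_p^{nr}$ with Frobenius and monodromy, and there is a quasi-isomorphism
\[
R\Gamma_{HK}(V)\,\widehat\otimes\,C\simeq R\Gamma_{dR}(V).
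\]
Both are functorial in the derived $\infty$-category \cite[\S4]{CN}; see \cite{BGV} for a monoidal, motivic form of the theory. For algebraic varieties they agree with the algebraic theory \cite{Shao}. If $V$ is defined over $\Q_p$, Fontaine's linearization of Frobenius and Galois then gives a $C$-linear action of the Weil--Deligne group $WD$ of $\Q_p$ on $R\Gamma_{dR}(V)$.

This applies with our coefficients. Up to Tate twist, $\cL$ is cut out of the relative cohomology of a Kuga--Sato variety by a linear combination of pull-backs, and $\CG$ is also such a combination. A compact Galois-stable subset of $W$ has a basis of neighbourhoods which are compact analytic domains defined over $\Q_p$. The compactly supported cohomology of a locally closed set is a direct limit of cohomologies of pairs of compact sets.

Therefore $WD$ acts on $R\Gamma_c(S)$ for each Galois-stable locally closed $S$, and $H^i_c(S)$ is a union of finite-dimensional representations. Restriction, extension by zero, exterior products and the action of $G(\A_f)$ are equivariant. So is $\Tr\Delta^*$, with values in $C(-1)[-2]$.

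The local components of $\Pi$ at finite places are tempered up to twist (Deligne; Blasius \cite{Bla}). Up to semisimplification and twist, the Galois representation underlying $D_Y$ is the tensor induction of that of $f$ \cite{BL}. By local-global compatibility at $p$ \cite{Sai,Ski}, the representation $D$ of $WD$ is thus pure of weight $3$, in the sense of the monodromy filtration. If $M$ is pure of weight $3$, the cokernel of monodromy has weights $\ge3$ and its kernel has weights $\le3$. Since $C(-1)$ has weight $2$,
\begin{equation}\label{eq:pure}
\mathrm{Hom}_{WD}(M,C(-1))=\mathrm{Ext}^1_{WD}(M,C(-1))=0 .
\end{equation}

\subsection{Application of Hyodo--Kato theory}

Fix a level, and let $\mathfrak I\subset\T$ be the annihilator of $H^2_c(W)$. Then $\lambda(\mathfrak I)\neq0$. For $T\in\mathfrak I$, the translate of $\Delta$ by $T$ is null-homologous. The $H^3$ of the mapping fibre of $\Tr\Delta^*T:R\Gamma_c(W)\to C(-1)[-2]$ is an extension
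\[
0\longrightarrow C(-1)\longrightarrow E_T\longrightarrow H^3_c(W)\longrightarrow0 .
\]
It has a section $s_F$ over $\Fil^2$, because $\Delta^*T$ vanishes on $F$. By (\ref{eq:pure}) it has a unique $WD$-equivariant section $s_{WD}$ over the $\Pi$-part. The difference $a_T=s_{WD}-s_F$ satisfies $\lambda(T')a_T=a_{TT'}=\lambda(T)a_{T'}$. Hence there is a unique linear form $\AJ$ on $\Fil^2H^3_c(W)[\Pi]$ with
\begin{equation}\label{eq:defAJ}
s_{WD}-s_F=\lambda(T)\,\AJ\qquad(T\in\mathfrak I).
\end{equation}
This is the usual description of the Bloch--Kato logarithm of the \'etale Abel--Jacobi class (compare \cite[\S3]{HKM}). We take it as the definition, which also fixes the sign. The form $\AJ$ is compatible with change of $U_p$ and invariant under the diagonal $\GL_2(\Q_p)$, since $\Tr\Delta^*$ is.

\begin{definition}\label{def:prim}
For closed $S\subset W$, let $\cP(S)$ be the $H^3$ of the mapping fibre of $F\to R\Gamma_c(S)$. Its elements, the \emph{primitives along $S$}, are classes of pairs $P=(\Omega,\Xi)$, with $\Omega$ a cocycle in $F$ and $d\Xi=\Omega$ near $S$. We write $[P]$ for the image of $P$ in $H^3_c(W-S)$.

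Suppose that $S$ is Hecke-stable and contains $\Delta(X)$. We write $\Tr\Delta^*(e_\Pi\Xi)=a$ if there is an ideal $\mathfrak J\subset\T$ with $\lambda(\mathfrak J)\ne0$ such that
\[
\Tr\Delta^*(T\Xi)=\lambda(T)\,a\qquad\text{for all }T\in\mathfrak J .
\]
\end{definition}

There is at most one such $a$, as one sees by multiplying two such ideals.

\begin{lemma}\label{lem:key}
Let $S\supset\Delta(X)$ be closed, Hecke-stable and Galois-stable, and let $T\in\mathfrak I$. Let $\widetilde M\subset H^3_c(W-S)$ be a $WD$-subrepresentation such that:

i) its image $M$ in $H^3_c(W)$ lies in the $\Pi$-part and is pure of weight $3$;

ii) $\Tr\Delta^*(Tc)=0$ for each $c\in H^2_c(S)$ whose coboundary lies in $\widetilde M$.

\noindent Then $\Tr\Delta^*(T\Xi)=\lambda(T)\AJ(\Omega)$ for every $P=(\Omega,\Xi)\in\cP(S)$ with $[P]\in\widetilde M$.
\end{lemma}

\begin{proof}
The map $\Tr\Delta^*T$ factors through $R\Gamma_c(S)$. Taking mapping fibres gives an equivariant map $r:H^3_c(W-S)\to E_T$, with
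\[
r[P]-s_F(\Omega)=\Tr\Delta^*(T\Xi).
\]
By ii), $r$ vanishes on the kernel of $\widetilde M\to M$. So it induces an equivariant section of $E_T$ over $M$. By i) and (\ref{eq:pure}), this section is $s_{WD}$. Now apply (\ref{eq:defAJ}).
\end{proof}

\section{Primitives of overconvergent differentials}

\subsection{The ordinary locus}

\begin{proposition}\label{prop:ord}
The group $N_b$ acts trivially on $H^i_c(Z_b)$ for all $i$.
\end{proposition}

\begin{proof}
The Borel subgroup $B_b\supset N_b$ preserves $Z_b$ and acts smoothly on $H^i_c(Z_b)$. Let $U'$ be normal in $U$. The inverse image of $Z_{b,U}$ at level $U'$ is the disjoint union of the translates of $Z_{b,U'}$, whose stabilizer is $(B_b\cap U)U'$. Hence
\[
H^i_c(Z_b)^{B_b\cap U}=H^i_c(Z_{b,U}).
\]
The closure of $Z_{b,U}$ in $\overline W$ is a compact analytic domain. Take its inverse image in a smooth compactification of the Kuga--Sato variety with normal crossings boundary. The group $H^i_c(Z_{b,U})$ is a summand of the cohomology of this dagger variety relative to the boundary. So it has finite dimension by \cite{GK}, and lemma \ref{lem:adm} applies.
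\end{proof}

\subsection{The supersingular locus}

Let $V$ be the algebraic representation of $G'$ built from the crystalline cohomology of $(A_0,E_0)$, tensored with $C$, by the formula which defines $\cL$. On the open set of points of $W$ with reduction $(A_y,E_y)$, the Gauss--Manin connection is trivial. The isogeny with $(A_0,E_0)$ identifies the horizontal sections of $\cL$ there with $V$. Formula (\ref{eq:CG}) gives a $\B^\times$-invariant map $\CG:V\to C$.

Let $\mathcal A$ be the space of locally constant functions $\phi:G'(\A_f)/U^p\to V$ which are equivariant for $G'(\Q)$ on the left. By compactness each $\phi$ has finite level, so $\mathcal A$ is a space of classical quaternionic automorphic forms. Put
\[
\Per(\phi)=\int_{\B^\times\backslash\B^\times(\A_f)}\CG(\phi(y))\,dy .
\]
The measure gives mass one to each double coset modulo $U_X^p\mathcal O_{\B,p}^\times$, that is, to each supersingular point $x$.

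\begin{proposition}\label{prop:ss}
a) $H^3_c(Z^{ss})=0$.

b) There is a $\T$-linear map $H^2_c(Z^{ss})\to\mathcal A$, $c\mapsto\phi_c$, with $\Tr\Delta^*c=\Per(\phi_c)$.
\end{proposition}

\begin{proof}
We work at a finite level. Near a point of a leaf $L_y$, choose two functions which vanish on $L_y$ and are coordinates along $Y$. Together with the projection to $X$, they identify a neighbourhood of the point with the product of an open subset of $X$ and a bidisc. Termwise integration in the two coordinates preserves convergence on a smaller bidisc. Hence restriction of differentials is a quasi-isomorphism
\begin{equation}\label{eq:poinc}
(\cL\otimes\Omega_W^\bullet)|_{L_y}\longrightarrow V\otimes\Omega^\bullet_{]x[}.
\end{equation}

a) By (\ref{eq:poinc}), the cohomology sheaves of $\cL\otimes\Omega_W^\bullet$ vanish on $Z^{ss}$ in degrees $\ge2$. By lemma \ref{lem:Z} and proper base change, $\rho$ has no higher direct images. The curve $X^{ss}$ has topological dimension one \cite[\S3.2]{Ber}. So $H^i_c(Z^{ss},\mathcal F)=0$ for $i\ge2$ and every abelian sheaf $\mathcal F$. The hypercohomology spectral sequence gives a).

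b) By (\ref{eq:poinc}), the restriction of $c$ to $L_y$ lies in $V\otimes H^2_c(]x[)$. Apply $\Tr$ to the second factor, and call the result $\phi_c(y)\in V$. An element of $G'(\Q)$ changes only the isogeny with $(A_0,E_0)$, so $\phi_c$ is equivariant. The construction commutes with change of tame level and with $G(\A_f^p)$, so it is $\T$-linear.

We show that $\phi_c$ is locally constant. It is invariant under $U^p$ and the diagonal $\mathcal O_{\B,p}^\times$, so it suffices to vary $y$ in $y\Lambda$. For an open subgroup $\Lambda'\subset\Lambda$, let $L(\Lambda')$ be the union of the $L_{y\gamma}$ with $\gamma\in\Lambda'$. As in lemma \ref{lem:Z}, these sets are proper over $]x[$, and their intersection is $L_y$. Therefore
\[
H^2_c(L_y)=\varinjlim_{\Lambda'}H^2_c(L(\Lambda')).
\]
All points of $L(\Lambda)$ have the same reduction, so $\cL=V\otimes\mathcal O$ near this set. Pull back $c|_{L_y}\in V\otimes H^2_c(]x[)$ by the projection to $X$, to get a class $c'$ on $L(\Lambda)$. The classes $c$ and $c'$ agree on $L_y$ by (\ref{eq:poinc}), hence they agree on some $L(\Lambda')$. The trace of $c'$ on every leaf $L_{y\gamma}$ is $\phi_c(y)$. Thus $\phi_c$ is constant on $y\Lambda'$.

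Finally, $\Delta(X^{ss})$ is the disjoint union of the leaves $L_y$ with $y\in\B^\times(\A_f)$, one for each $x$. This gives $\Tr\Delta^*c=\Per(\phi_c)$.
\end{proof}

\subsection{Primitives for depleted classes}

An element of $\cP(Z)$ is \emph{depleted} if, for each $b$, its image in the $N_b$-coinvariants of $\cP(Z_b)$ is zero. We define depleted elements of $H^3_c(W-Z)$ in the same way, using $H^3_c(W-Z_b)$. These form a $WD$-stable subspace, and $[P]$ is depleted if $P$ is.

\begin{proposition}\label{prop:exist}
Every depleted class $\Omega\in H^3_c(W)$ has a depleted lift to $H^3_c(W-Z)$. If $\Omega\in\Fil^2$, it has a depleted lift to $\cP(Z)$.
\end{proposition}

\begin{proof}
We prove the second statement. For the first, replace $F$ by $R\Gamma_c(W)$.

The restriction of $\Omega$ to $Z_b$ is fixed by $N_b$, by proposition \ref{prop:ord}, and vanishes in the coinvariants. So it is zero, and $\Omega$ lifts to some $P_b\in\cP(Z_b)$. Let $e_b$ be an average over a compact open subgroup of $N_b$ which kills $\Omega$. Replacing $P_b$ by $(1-e_b)P_b$, we may assume that $P_b$ vanishes in the coinvariants.

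The class $P_b$ is defined at a finite level $U$. It is fixed by $U_{X,p}$, so it also satisfies the required condition at every point of the open set $U_{X,p}\,b$. By compactness of $\PP^1(\Q_p)$, finitely many $P_b$ suffice. At a common level they give a primitive along each of the disjoint pieces of $Z^{ord}_U$, hence an element of $\cP(Z^{ord})$. This lifts to $\cP(Z)$ because of the exact sequence
\[
\cP(Z)\longrightarrow\cP(Z^{ord})\longrightarrow H^3_c(Z^{ss})=0 .\qedhere
\]
\end{proof}

\section{Computation of the $p$-adic Abel--Jacobi map}

We recall Prasad's dichotomy \cite{Pr1,Pr2}; see also \cite{Gan}. Let $\Pi'_p$ be the Jacquet--Langlands transfer of $\Pi_p$ to $G'(\Q_p)$, or zero if there is none. If the central character of $\Pi_p$ is trivial on the diagonal $\Q_p^\times$, then
\begin{equation}\label{eq:dich}
\dim\mathrm{Hom}_{\GL_2(\Q_p)}(\Pi_p,C)+\dim\mathrm{Hom}_{\B_p^\times}(\Pi'_p,C)=1 .
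\end{equation}
Otherwise both spaces are zero.

\begin{proof}[Proof of theorem \ref{thm:AJ}]
a) By (\ref{eq:dich}) and the invariance of $\AJ$, we only have to show that a nonzero invariant form $\ell$ does not vanish on the space $\Pi_p^0$ of depleted vectors.

Let $(\Pi_p)_N$ be the Jacquet module. Send $v\in\Pi_p$ to the function $h\mapsto hv\in(\Pi_p)_N$ on $\GL_2(\Q_p)$. This embeds $\Pi_p/\Pi_p^0$ in the unnormalized induction of $(\Pi_p)_N$ from the Borel subgroup of $\GL_2(\Q_p)$. Suppose that $\ell$ vanishes on $\Pi_p^0$. Then the trivial representation is a subquotient of this induction. So some character $\chi$ of the diagonal torus of $\GL_2(\Q_p)$ occurring in $(\Pi_p)_N$ is trivial or is the modulus character. For $a=\mathrm{diag}(p,p^{-1})$ this gives $|\chi(a)|\in\{1,p^{-2}\}$.

On the other hand, $\Pi_p$ is tempered up to twist, and the modulus character of $B\subset G(\Q_p)$ takes the value $p^{-6}$ at $a$. Casselman's criterion gives $|\chi(a)|\le p^{-3}$, a contradiction.

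b) This is proposition \ref{prop:exist}.

c) Let $P=(\Omega,\Xi)$. The class $\Omega$ lies in $M=D\otimes M_0$ for some finite-dimensional space $M_0$ of depleted vectors in $\Pi_f^{U^p}$. The representation $M$ is pure of weight $3$. By proposition \ref{prop:exist}, a basis of $M$ has depleted lifts to $H^3_c(W-Z)$. Together with $[P]$, these generate a finite-dimensional $WD$-representation $\widetilde M$. It consists of depleted classes and has image $M$. Choose $c_1,\dots,c_m\in H^2_c(Z)$ whose coboundaries span the kernel of $\widetilde M\to M$.

For each $b$, the coboundary of $c_i|_{Z_b}$ in $H^3_c(W-Z_b)$ is fixed by $N_b$, by proposition \ref{prop:ord}. It also vanishes in the coinvariants, so it is zero. Thus $c_i|_{Z_b}$ is the restriction of a class in $H^2_c(W)$. This equality holds at some finite level. By compactness of $\PP^1(\Q_p)$, there is one level $U$ at which everything is defined and at which each $c_i$ agrees on each piece $Z_{b,U}$ with a global class.

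Choose $T_0$ in the ideal $\mathfrak I$ of this level, with $\lambda(T_0)=1$. Then $T_0c_i$ vanishes on $Z^{ord}$, so it comes from a class $c_i'\in H^2_c(Z^{ss})$. The forms $\phi_{c_i'}$ generate a finite-dimensional semisimple $\T$-module. Let $\mathfrak J_0$ be the ideal of operators which map this module into its $\lambda$-eigenspace. Then $\lambda(\mathfrak J_0)\ne0$.

By the Jacquet--Langlands correspondence and strong multiplicity one, the $\lambda$-eigenspace of $\mathcal A$ is a sum of copies of $\Pi'_p$. The form $\Per$ is $\B_p^\times$-invariant. Since $\ell$ exists, (\ref{eq:dich}) shows that $\Per$ vanishes on this eigenspace. By proposition \ref{prop:ss},
\[
\Tr\Delta^*(T'T_0c_i)=\Per(T'\phi_{c_i'})=0\qquad(T'\in\mathfrak J_0).
\]
Any class in $H^2_c(Z_U)$ with coboundary in $\widetilde M$ is a combination of the $c_i$ and of a global class, and $T_0$ kills the latter. So lemma \ref{lem:key} applies to every $T\in\mathfrak J=T_0\mathfrak J_0$. It gives $\Tr\Delta^*(T\Xi)=\lambda(T)\AJ(\Omega)$, which is (\ref{eq:main}).
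\end{proof}

\section{A $p$-adic Gross--Zagier formula}

In this section $p=\fp\fp'$ is split and $\Pi_p$ is unramified. The level is prime to $p$ unless stated otherwise, and $g$ may be any form of this level in $\sigma$.

At each of $\fp$, $\fp'$ and $p$, put $\tau=\mathrm{diag}(p^{-1},1)$ and $z=\mathrm{diag}(p^{-1},p^{-1})$. Let $T_\fp,T_{\fp'},T_p$ be the spherical Hecke operators of $\tau$. They are sums of pull-backs by the $p+1$ isogenies of degree $p$, and $z_\fp$ is the pull-back by $A\to A/A[\fp]$. The \emph{Hecke roots} are the roots of $x^2-Tx+pz$ on $\Pi$. We denote them by $\mu_i$ at $\fp$, by $\gamma_i$ at $\fp'$, and by $\delta_i$ for $g$. The eigenvalues of $z$ have complex absolute values $p^w,p^w,p^{-2w}$. By temperedness,
\begin{equation}\label{eq:ram}
|\mu_i|=|\gamma_i|=p^{(1+w)/2},\qquad|\delta_i|=p^{1/2-w}.
\end{equation}

The Kodaira--Spencer maps of $\cH_1,\cH_2$ give a splitting $\Omega^1_{\overline Y}(\log\partial)=\Omega_1\oplus\Omega_2$. Let $\cM\subset\cL_Y$ be the subbundle obtained by replacing $\Sym^{n_2}\cH_2$ with $\underline\omega_2^{n_2}$. Then
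\[
\cK'=\bigl[\cM\otimes\Omega_2(-\partial)\longrightarrow\cM\otimes\Omega_1\otimes\Omega_2(-\partial)\bigr],
\]
placed in degrees $1$ and $2$, is a subcomplex of $\cK_Y$. It is quasi-isomorphic to the part of the BGG complex formed by the last two bundles in (\ref{eq:BGG}). Hence
\[
H_\fp:=H^2(\overline Y,\cK')[\pi]
\]
embeds in $H^2_c(Y)[\pi]$ and corresponds to a plane in $D_Y$. The planes for $\fp$ and $\fp'$ meet in the line of $\omega_f$. Counting Hodge degrees gives
\begin{equation}\label{eq:fil}
\cK'\boxtimes\omega_g\subset\Fil^{2+t}\cK .
\end{equation}

Let $Y^{ss}\subset Y$ be the open tube of the divisor on which $A[\fp^\infty]$ is supersingular. Its complement $Y^\fp$ in $\overline Y$ is the $\fp$-ordinary locus.

\begin{lemma}\label{lem:Q}
The operator $Q=T_\fp^2-(p+1)^2z_\fp$ is zero on $H^*(Y^{ss},\cK')$ and on $H^*(Y^{ss},\cK_Y)$.
\end{lemma}

\begin{proof}
Inside the tube of the diagonal of $Y^{ss}\times Y^{ss}$, let $R$ be the locus of pairs $(A,A')$ for which the identity of the reduction lifts to an isomorphism of $\fp'$-divisible groups. By Serre--Tate theory, the choice of $A'$ for given $A$ is a deformation of a one-dimensional $p$-divisible group of height two. So each projection $r_1,r_2:R\to Y^{ss}$ is a bundle of open discs, and the diagonal is a section of both.

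Parallel transport identifies $r_1^*\cL_Y$ with $r_2^*\cL_Y$. On $R$ it respects the Hodge filtration of $\cH_2$. So the two pull-backs of $\cM$ agree, and so do those of $\Omega_2$. Both $r_i^*$ therefore map $\cK'$ to the same complex $\cM\otimes(\Omega_2\wedge\Omega_R^{\bullet-1})$. By the Poincar\'e lemma along the open discs, they induce isomorphisms in cohomology. Each is inverse to restriction to the diagonal, so $r_1^*=r_2^*$. The same holds for $\cK_Y$.

The correspondence $z_\fp^{-1}T_\fp^2$ has degree $(p+1)^2$. On a $\fp$-supersingular reduction, every composite of two $\fp$-isogenies has kernel $A[\fp]$. Such isogenies do not change the $\fp'$-divisible group. So over $Y^{ss}$ the correspondence maps to $R$, and acts on the coefficients by parallel transport. Its two pull-backs agree, so it acts as multiplication by its degree.
\end{proof}

By (\ref{eq:ram}) and the inequality $4p<(p+1)^2$, the eigenvalue $\kappa$ of $Q$ on $\pi$ is not zero. For either complex, consider the exact sequence
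\[
H^1(Y^{ss})\longrightarrow H^2_{Y^\fp}(\overline Y)\longrightarrow H^2(\overline Y)\longrightarrow H^2(Y^{ss}).
\]
Lemma \ref{lem:Q} shows that each class $\xi$ in the $\pi$-part has a unique lift $\nu$ with support in $Y^\fp$ such that $Q\nu=\kappa\nu$. By uniqueness, $\nu$ is an eigenvector for the Hecke operators away from $p$, and the lifts for $\cK'$ and $\cK_Y$ are compatible.

Let $Y_{<\varepsilon}\subset Y$ be the open set where the Hasse invariant at $\fp$ has valuation less than $\varepsilon$. The group $H^2_{Y^\fp}(\cK_Y)$ is the inverse limit of the finite-dimensional groups $H^2_c(Y_{<\varepsilon})$. So $WD$ acts on it, and $\xi\mapsto\nu$ is equivariant. This group is itself finite-dimensional, because $H^*(Y^{ss},\cK_Y)$ is the rigid cohomology of the supersingular divisor.

Division by the canonical subgroup of $A[\fp]$ is a map of degree $p$ near $Y^\fp$. Let $\varphi$ be its pull-back and $\psi$ its trace. Then $\psi\varphi=p$ and $T_\fp=\varphi+z_\fp\psi$. On $H^2_{Y^\fp}(\cK_Y)$ it follows that $\varphi$ is invertible, commutes with $Q$, and satisfies
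\[
\varphi^2-T_\fp\varphi+pz_\fp=0 .
\]
So $\varphi$ acts on $H^2_c(Y)[\pi]$, with eigenvalues among the $\mu_i$. It preserves $H_\fp$, because it preserves $\cK'$.

We now define the form paired with $\nu$. The pairing $(x^{n_1},x'^{n_1})\mapsto(x\wedge x')^{n_1}$ identifies the dual of $\iota^*\cM$ with $\Sym^{n_1}\cH_0\otimes\underline\omega_0^{-n_2}$, up to a power of $\det\cH_0$. On the Tate curve, take the usual basis $\omega,\eta$ with $\nabla\omega=\eta\,dq/q$, $\nabla\eta=0$ and $\omega\wedge\eta=1$. Let $\theta=q\,d/dq$. For $s=-1-t$, let $\nabla^sg^{[p]}$ be the section of this dual bundle with $q$-expansions
\begin{equation}\label{eq:nabla}
\sum_{i\ge0}\binom si(k_0+s-1)\cdots(k_0+s-i)\;\theta^{s-i}g^{[p]}\;\omega^{n_1-n_2-i}\eta^i .
\end{equation}
For $s\ge0$ this is the iterated Gauss--Manin derivative, which is algebraic and is also defined for $g$ itself. For balanced weights it is the negative iterate of \cite{AI}; the sum is finite, and (\ref{eq:contract}) below shows that it is overconvergent.

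The class $\nu$ maps to $H^1_{Y^\fp}(\overline Y,\cM\otimes\Omega_2(-\partial))$. Restricting to the curve and pairing with (\ref{eq:nabla}) gives a class in $H^1(\overline X,\Omega^1)$ with support in the ordinary locus. Its trace is $L_p(\xi,g)$. For $s\ge0$, the same construction with $\xi$ and $g$, without supports, gives $I(\xi,g)$. This last form is defined at all levels and is $\GL_2(\Q_p)$-invariant.

Let $\Gamma_r\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo $p^r$. For small $\varepsilon$, the canonical subgroup of order $p^r$ embeds $Y_{<\varepsilon}$ as an open subset of the surface of level $\Gamma_r$ at $\fp$. Let $\xi_r$ be the class on that surface obtained by extending $\nu$ by zero. On this open subset $\tau_\fp$ is division by the canonical subgroup. Therefore
\begin{equation}\label{eq:xi}
\xi_0=\xi,\qquad\sum_{h\in\Gamma_r/\Gamma_{r+1}}h\,\xi_{r+1}=\xi_r,\qquad\tau_\fp\,\xi_r=(\varphi\xi)_{r+1},
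\end{equation}
the last equality for $r\ge1$.

\begin{lemma}\label{lem:euler}
Let $\beta$ be a $\GL_2(\Q_p)$-invariant bilinear form on the representations generated by $H_\fp$ and $g$. Then
\[
[\Gamma_0:\Gamma_2]\;\beta\bigl((\cE_1\xi)_2,g^{[p]}\bigr)=\beta(\cE\xi,g).
\]
\end{lemma}

\begin{proof}
Let $e$ be the average over the upper unipotent matrices with entry in $p^{-1}\Z_p$. On spherical vectors $\tau T=\tau^2+pz\,e$. So $1-e$ acts on them as $1-a\tau+d\tau^2$ at $\fp'$, and as $1-a_0\tau+d_0\tau^2$ on $g$, where
\[
1-a\tau+d\tau^2=\prod_i(1-\tau/\gamma_i),\qquad 1-a_0\tau+d_0\tau^2=\prod_j(1-\tau/\delta_j).
\]
Moreover $g^{[p]}=(1-e)g$. Define linear forms on $H_\fp$ by
\[
c_{ij}(\xi)=[\Gamma_0:\Gamma_r]\;\beta(\tau_{\fp'}^i\xi_r,\tau^jg),\qquad r\ge\max(i,j).
\]
They do not depend on $r$, by (\ref{eq:xi}) and invariance under $\Gamma_r$. Put $x=p\varphi^{-1}$, acting on linear forms by composition. Invariance under $\tau$ gives $c_{i+1,j+1}=x\,c_{ij}$.

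By (\ref{eq:xi}), $\xi_r$ is fixed by $e$ at $\fp$ for $r\ge2$. For $j\ge1$, the form $\tau^jg$ is fixed by $e$ as well. Invariance under unipotent matrices then gives $c_{0j}-ac_{1j}+dc_{2j}=0$. In the same way $c_{i0}-a_0c_{i1}+d_0c_{i2}=0$ for $i\ge1$. Thus
\[
c_{01}=axc_{00}-dxc_{10},\qquad c_{10}=a_0xc_{00}-d_0xc_{01},\qquad c_{02}=axc_{01}-dx^2c_{00}.
\]
Since $\cE_1=1-dd_0x^2$, the first two equations give $\cE_1c_{01}=(ax-a_0dx^2)c_{00}$. With the third,
\[
\cE_1(c_{00}-a_0c_{01}+d_0c_{02})=\bigl(\cE_1^2-(a_0-ad_0x)(ax-a_0dx^2)\bigr)c_{00}.
\]
The operator on the right is $\prod_{i,j}(1-x/\gamma_i\delta_j)=\cE$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:GZ}]
By (\ref{eq:ram}), the eigenvalues of $p\varphi^{-1}/\gamma_i\delta_j$ have absolute value $p^{-1/2}$, and those of $1-\cE_1$ have absolute value $p^{-1}$. So $\cE$ and $\cE_1$ are invertible.

a) The support of $\xi_2$ meets the curve of level $\Gamma_2$ in the canonical copy of the ordinary locus. With our normalization of the trace, this gives $[\Gamma_0:\Gamma_2]\,I(\xi_2,g^{[p]})=L_p(\xi,g)$. Apply lemma \ref{lem:euler} with $\beta=I$.

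b) By Coleman's theory \cite{Col} (see also \cite{DR}), $\omega_{g^{[p]}}=\nabla\mathcal G$ for a unique overconvergent section $\mathcal G$ of $\cL_X$ vanishing at the cusps. Its $q$-expansion is
\[
\mathcal G=\sum_{j=0}^{n_0}(-1)^j\frac{n_0!}{(n_0-j)!}\,\theta^{-1-j}g^{[p]}\,\omega^{n_0-j}\eta^j .
\]
Take $y=\omega$ in (\ref{eq:CG}). The resulting map from $\cL_X$ to the dual of $\iota^*\cM$ is the operator $\frac{(n_0-t)!}{n_0!}\,\omega^{t_0-n_2}(\partial/\partial\eta)^t$. We apply it to $\mathcal G$, put $j=t+i$, and use $\binom{-1-t}{i}=(-1)^i\frac{(t+i)!}{t!\,i!}$. This gives
\begin{equation}\label{eq:contract}
\CG(m\otimes\mathcal G)=(-1)^t\,t!\;\langle m,\nabla^{-1-t}g^{[p]}\rangle\qquad(m\in\iota^*\cM).
\end{equation}

Now work at level $\Gamma_2$ in all three factors. Let $O_Y\subset Y$ be the open set where the Hasse invariant at $\fp$ has valuation $<\varepsilon$ and the level subgroup at $\fp$ is canonical. Let $X_{\le\varepsilon}\subset X$ be the closed set where the Hasse invariant has valuation $\le\varepsilon$ and the level subgroup is canonical. Take $\varepsilon$ rational and so small that $\mathcal G$ is defined near $X_{\le\varepsilon}$. Put
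\[
O_X=X-X_{\le\varepsilon},\qquad S=W-O_Y\times O_X .
\]
The set $S$ is closed, Hecke-stable and Galois-stable. It contains $\Delta(X)$, because $\iota^{-1}(O_Y)\subset X_{\le\varepsilon}$.

Represent $\nu$ by a cocycle in a flasque resolution of $\cK'$, supported on the canonical part of the $\fp$-ordinary locus. The cochain $\nu\otimes\mathcal G$ is defined near $Y\times X_{\le\varepsilon}$, and extends by zero near $(Y-O_Y)\times X$. By (\ref{eq:fil}) we obtain a primitive
\[
P=(\nu\otimes\omega_{g^{[p]}},\ \nu\otimes\mathcal G)\in\cP(S)
\]
of $\xi_2\otimes\omega_{g^{[p]}}$. By the uniqueness of $\nu$ and $\mathcal G$, the algebra $\T$ acts on $P$ through $\lambda$.

Let $M_Y\subset H^2_c(O_Y)$ consist of the canonical lifts of all classes of $H^2_c(Y)[\pi]$ of level prime to $p$. It is $WD$-stable, and it injects into $H^2_c(Y)$ by (\ref{eq:xi}). No component of $X_{\le\varepsilon}$ is compact, since each one reaches a cusp. So $H^0_c(X_{\le\varepsilon})=0$, and $H^1_c(O_X)$ injects into $H^1_c(X)$. Let $M_X$ be its $\sigma$-part.

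Then $\widetilde M=M_Y\otimes M_X$ is a $WD$-subrepresentation of $H^3_c(W-S)$. It contains $[P]$ and injects into $H^3_c(W)[\Pi]$. As $\Pi_p$ is unramified, the monodromy is zero, so every subrepresentation is pure of weight $3$. This is condition i) of lemma \ref{lem:key}. By injectivity, a class $c$ as in condition ii) has zero coboundary. It is therefore global, and $\mathfrak I$ kills it. Lemma \ref{lem:key} and (\ref{eq:contract}) give
\[
\AJ(\xi_2\otimes\omega_{g^{[p]}})=\Tr\Delta^*(\nu\otimes\mathcal G)=\frac{(-1)^t\,t!}{[\Gamma_0:\Gamma_2]}\,L_p(\xi,g).
\]
Lemma \ref{lem:euler} with $\beta=\AJ$ now gives (\ref{eq:GZ}).
\end{proof}

To compare with the usual notation, suppose that the weights are even and the characters trivial. Let $\alpha_i,\beta_i$ be the classical Hecke roots, with $\alpha_i\beta_i=p^{k_i-1}$, and put $c=(k_0+k_1+k_2-2)/2$. If $\varphi\xi=\alpha_1p^{-n_1/2}\xi$, the Euler factors become
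\[
\cE=\prod_{u\in\{\alpha_2,\beta_2\}}\ \prod_{v\in\{\alpha_0,\beta_0\}}(1-\beta_1uv\,p^{-c}),\qquad\cE_1=1-\beta_1^2p^{-k_1}.
\]
These are the factors of \cite{DR}, with the $\fp$-component of $f$ in the role of the dominant form.

We finish by explaining the notation $L_p$. For $k_1\ge k_2+k_0$, the number $I(\xi,g)$ is the trilinear period of a Maass--Shimura derivative of $g$ against a form in $\pi$ which is antiholomorphic in the first variable. By Ichino's formula \cite{Ich}, its square is the central value of the twisted triple product $L$-function, up to local factors and normalization. Theorem \ref{thm:GZ} thus shows that one $p$-adic expression, with one Euler factor, gives these central values in the dominant range and the Abel--Jacobi map in the balanced range. The interpolation in families of the square roots of these central values is carried out in \cite{KL}. We have not repeated it or compared normalizations, and no proof above depends on it. For nonsplit $p$, or in infinite slope, theorem \ref{thm:AJ} still determines every coordinate of $\AJ$, but we do not claim that the new coordinates are values of a $p$-adic $L$-function.

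\begin{thebibliography}{99}
\bibitem{AI} F. Andreatta, A. Iovita, Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms, Duke Math. J. 170 (2021).
\bibitem{Ber} V. Berkovich, Spectral theory and analytic geometry over non-Archimedean fields, AMS, 1990.
\bibitem{BGV} F. Binda, M. Gallauer, A. Vezzani, Motivic monodromy and $p$-adic cohomology theories, arXiv:2306.05099.
\bibitem{BF} I. Blanco-Chac\'on, M. Fornea, Twisted triple product $p$-adic $L$-functions and Hirzebruch--Zagier cycles, J. Inst. Math. Jussieu 19 (2020).
\bibitem{BS} I. Blanco-Chac\'on, I. Sols, $p$-adic Abel--Jacobi map and $p$-adic Gross--Zagier formula for Hilbert modular forms, arXiv preprint, 2017.
\bibitem{Bla} D. Blasius, Hilbert modular forms and the Ramanujan conjecture, in Noncommutative geometry and number theory, Vieweg, 2006.
\bibitem{BL} J.-L. Brylinski, J.-P. Labesse, Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura, Ann. Sci. ENS 17 (1984).
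\bibitem{CS} A. Caraiani, P. Scholze, On the generic part of the cohomology of compact unitary Shimura varieties, Ann. of Math. 186 (2017).
\bibitem{Col} R. Coleman, Classical and overconvergent modular forms, Invent. Math. 124 (1996).
\bibitem{CN} P. Colmez, W. Nizio\l, On the cohomology of $p$-adic analytic spaces, I: the basic comparison theorem, arXiv:2104.13448.
\bibitem{DR} H. Darmon, V. Rotger, Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula, Ann. Sci. ENS 47 (2014).
\bibitem{Gan} W. T. Gan, Trilinear forms and triple product epsilon factors, IMRN (2008).
\bibitem{GK} E. Grosse-Kl\"onne, Finiteness of de Rham cohomology in rigid analysis, Duke Math. J. 113 (2002).
\bibitem{GLZ} G. Grossi, D. Loeffler, S. L. Zerbes, Asai--Flach classes and $p$-adic $L$-functions, arXiv:2309.07536.
\bibitem{Har} G. Harder, Eisenstein cohomology of arithmetic groups. The case $\GL_2$, Invent. Math. 89 (1987).
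\bibitem{HK} T.-H. Huang, A. Kazi, A $p$-adic Gross--Zagier formula for twisted triple product $p$-adic $L$-functions attached to finite slope families, arXiv:2501.17474.
\bibitem{HKM} T.-H. Huang, A. Kazi, L. Marannino, New perspectives on $p$-adic regulator formulae, arXiv:2601.05406.
\bibitem{Ich} A. Ichino, Trilinear forms and the central values of triple product $L$-functions, Duke Math. J. 145 (2008).
\bibitem{Katz} N. Katz, Serre--Tate local moduli, in Lecture Notes in Math. 868, Springer, 1981.
\bibitem{KL} A. Kazi, D. Loeffler, $p$-adic Asai and twisted triple product $L$-functions for finite slope families, arXiv:2504.12066.
\bibitem{LZZ} Y. Liu, S. Zhang, W. Zhang, A $p$-adic Waldspurger formula, Duke Math. J. 167 (2018).
\bibitem{LZ} D. Loeffler, S. L. Zerbes, Plectic structures in $p$-adic de Rham cohomology, arXiv:2211.12078.
\bibitem{Mar} L. Marannino, Explicit reciprocity laws for diagonal classes: higher level cases, arXiv:2402.13648.
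\bibitem{Pr1} D. Prasad, Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors, Compositio Math. 75 (1990).
\bibitem{Pr2} D. Prasad, Invariant forms for representations of $\GL_2$ over a local field, Amer. J. Math. 114 (1992).
\bibitem{Sai} T. Saito, Modular forms and $p$-adic Hodge theory, Invent. Math. 129 (1997); Hilbert modular forms and $p$-adic Hodge theory, Compositio Math. 145 (2009).
\bibitem{Sch} P. Scholze, On torsion in the cohomology of locally symmetric varieties, Ann. of Math. 182 (2015).
\bibitem{Shao} X. Shao, Hyodo--Kato cohomology in rigid geometry: some foundational results, arXiv:2502.13315.
\bibitem{Ski} C. Skinner, A note on the $p$-adic Galois representations attached to Hilbert modular forms, Doc. Math. 14 (2009).
\bibitem{TX} Y. Tian, L. Xiao, $p$-adic cohomology and classicality of overconvergent Hilbert modular forms, Ast\'erisque 382 (2016).
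\end{thebibliography}

\end{document}
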